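\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\bg}{\bar\gamma}

\begin{document}

\title[Optimal volume growth for stable solutions]{Optimal volume growth conditions for the nonexistence of stable solutions to quasilinear elliptic equations on Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the volume growth that excludes nontrivial stable solutions of $-\Delta_pu=V|u|^{\sigma-1}u$ on a complete manifold. For $p\ge2$ and $V\equiv1$ the condition is $\liminf_{R\to\infty}R^{-\alpha}\mu(B_R)=0$, where $\alpha$ is the Joseph--Lundgren dimension. For general potentials we obtain an integral criterion. Both conditions are optimal for all $p\geq 2$ and $\sigma>p-1$, and both follow from a weak-type estimate at the critical exponent. For $1<p<2$ we show that even finite volume does not exclude nontrivial stable solutions.
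\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a connected, complete, noncompact Riemannian manifold of dimension $m$, with Riemannian measure $\mu$. We ask how large $M$ has to be in order to carry a nontrivial \emph{stable} solution, of arbitrary sign, of
\begin{equation}\label{eq}
-\Delta_pu=V(x)|u|^{\sigma-1}u\qquad\text{in }M,
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Our standing assumptions are
\[
\sigma>p-1,\qquad V\in L^1_{\rm loc}(M),\qquad V>0\ \text{ a.e.},
\]
and $p\ge2$ unless otherwise stated. We write $r(x)$ for the distance from a fixed point $o$, and $B_R=\{r<R\}$. The relevant exponents are
\begin{equation}\label{exps}
\bg=\frac{2\sigma-p+1+2\sqrt{\sigma(\sigma-p+1)}}{p-1},\quad
\alpha=\frac{p(\sigma+\bg)}{\sigma-p+1},\quad \beta=\frac\alpha p-1 .
\end{equation}

For $M=\R^m$ and $V\equiv1$, stable solutions vanish when $m<\alpha$, that is, when $\sigma$ is below the Joseph--Lundgren exponent \cite{JL}. This is due to Farina \cite{Fa} for $p=2$, in which case the range is sharp, and to Damascelli, Farina, Sciunzi and Valdinoci \cite{DFSV} for $p>2$. Le \cite{Le} has recently treated solutions that are stable only outside a compact set, for $p\geq2$. Guan \cite{Gu} has proved an analogue of Farina's theorem on graphs whose order of growth is strictly less than $\alpha$. Radial stable solutions on model manifolds are studied in \cite{BFG}.

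For positive solutions, without stability, the critical order of volume growth is the smaller number
\[
\alpha_0=\frac{p\sigma}{\sigma-p+1},
\]
and the borderline case is well understood; see Grigor'yan and Sun \cite{GS}, Mastrolia, Monticelli and Punzo \cite{MMP}, and, for integral criteria, Qin and Sun \cite{QS}.

For stable solutions, the best result under volume assumptions alone is, to our knowledge, that of Monticelli, Punzo and Sciunzi \cite{MPS}. Put
\[
\Omega_R=B_R\setminus B_{R/2},\qquad W_s(R)=\int_{\Omega_R}V^{-s}\,d\mu .
\]
They prove that stable solutions of \eqref{eq} vanish if, for all small $\varepsilon>0$ and all large $R$,
\begin{equation}\label{HP1}
W_{\beta-\varepsilon}(R)\le CR^{\alpha+C_0\varepsilon}(\log R)^{-1}.
\end{equation}
For $V\equiv1$ this covers the growth $\mu(B_R)\le CR^\alpha/\log R$. Their second theorem, on rapidly decaying potentials, is discussed in Remark \ref{remHP2}.

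\smallskip
The purpose of this paper is to find the exact threshold. For $V\equiv1$ we show that stable solutions vanish as soon as
\begin{equation}\label{liminf}
\liminf_{R\to\infty}\frac{\mu(B_R)}{R^\alpha}=0 .
\end{equation}
Thus no rate is needed, and one sequence of radii suffices (Theorem \ref{thm1}). For general $V$ we give an integral criterion (Theorem \ref{thm2}). It allows one to replace \eqref{HP1} by $W_\beta(R)=o(R^\alpha)$ together with any polynomial bound on a single $W_s$, $0\le s<\beta$, and it also applies when the growth is faster than polynomial. These conditions are optimal for all $p\ge2$, $\sigma>p-1$ and $m\ge2$ (Theorem \ref{thm3}). Finally, the restriction $p\ge2$, which is present in \cite{DFSV,Le,MPS}, cannot be removed on general manifolds (Theorem \ref{thm4}).

The proofs in \cite{Fa,DFSV,MPS} rest on bounds for $\int V|u|^{\sigma+\gamma}$ with $\gamma<\bg$. The constants blow up as $\gamma\to\bg$, and in \cite{MPS} this is compensated by the logarithm in \eqref{HP1}. We keep the test functions of \cite{Fa,DFSV}, but we take $\gamma=\bg$ and truncate, in Moser's fashion, at the level sets of a product of $|u|$ and a power of the cut-off. The leading terms then cancel below the level of truncation and have the right sign above it. The result is a weak-type estimate for $u$ in terms of the Lorentz norm $L^{\alpha,1}$ of the gradient of the cut-off (Proposition \ref{main}). The use of truncations to obtain weak-type bounds is familiar from equations with $L^1$ data \cite{BBG}. For the role of $L^{m,1}$ as a borderline space for gradients in $\R^m$, see \cite{St,Co}.

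\smallskip
Section \ref{sec2} contains the statements and Section \ref{sec3} the weak-type estimate. The nonexistence theorems are proved in Section \ref{sec4}, and the examples are constructed in Section \ref{sec5}.

\section{Statement of the main results}\label{sec2}

Let $\Lip_c(M)$ be the space of compactly supported Lipschitz functions, and let $d\nu=V\,d\mu$.

\begin{defn}\label{def}
A \emph{solution} of \eqref{eq} is a function $u\in W^{1,p}_{\rm loc}(M)$ such that $V|u|^\sigma\in L^1_{\rm loc}(M)$ and
\begin{equation}\label{weak}
\int_M|\nabla u|^{p-2}(\nabla u,\nabla\varphi)\,d\mu=\int_M|u|^{\sigma-1}u\,\varphi\,d\nu\qquad\text{for all }\varphi\in\Lip_c(M).
\end{equation}
It is \emph{stable} if $Q_u(\psi)\ge0$ for all $\psi\in\Lip_c(M)$, where
\[
Q_u(\psi)=\int_M\Big(|\nabla u|^{p-2}|\nabla\psi|^2+(p-2)|\nabla u|^{p-4}(\nabla u,\nabla\psi)^2\Big)d\mu-\sigma\int_M|u|^{\sigma-1}\psi^2d\nu .
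\]
\end{defn}

These are the notions of \cite{MPS}, with the integrability needed in \eqref{weak} made explicit. Solutions need not be locally bounded. For $1<p<2$ we use the definition only when $\nabla u\ne0$ a.e.\ and $V|u|^{\sigma-1}\in L^1_{\rm loc}(M)$. The first integrand in $Q_u$ is nonnegative, so $Q_u(\psi)\in(-\infty,+\infty]$ is then well defined.

\begin{thm}\label{thm1}
Let $p\ge2$, let $u$ be a stable solution of \eqref{eq}, and let $V_R$ be the essential infimum of $V$ on $\Omega_R$. Then, with $C=C(p,\sigma)$,
\begin{equation}\label{quant}
\sup_{t>0}\,t^{\sigma+\bg}\,\nu(\{|u|>t\})\le C\liminf_{R\to\infty}\frac{\mu(\Omega_R)}{R^\alpha\,V_R^{\beta}},
\end{equation}
the quotient being $+\infty$ if $V_R=0$. In particular, if $V\equiv1$ and \eqref{liminf} holds, then $u\equiv0$.
\end{thm}

The next theorem requires no pointwise information on $V$.

\begin{thm}\label{thm2}
Let $p\ge2$. Suppose that there are $s\in[0,\beta)$ and $R_0\ge1$ such that $Z(R):=\int_{B_R\setminus B_{R_0}}V^{-s}d\mu$ is finite for all $R>R_0$ and
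\begin{equation}\label{crit}
\limsup_{R\to\infty}\ \frac1{\log(2+Z(R))}\int_{R_0}^R\Big(\frac{\tau}{W_\beta(\tau)}\Big)^{\frac1{\alpha-1}}d\tau=+\infty .
\end{equation}
Then every stable solution of \eqref{eq} vanishes identically.
\end{thm}

\begin{cor}\label{cor}
Let $p\ge2$, $s\in[0,\beta)$ and $N,d>0$. Every stable solution of \eqref{eq} vanishes identically if, as $R\to\infty$, one of the following holds:
\begin{itemize}
\item[(i)] $W_\beta(R)=o(R^\alpha)$ and $W_s(R)=O(R^N)$;
\item[(ii)] $W_\beta(R)=o(R^{\alpha-d(\alpha-1)})$ and $W_s(R)=O(e^{NR^d})$.
\end{itemize}
\end{cor}

\begin{rem}
Condition \eqref{HP1} implies (i). Indeed, Fatou's lemma as $\varepsilon\to0$ gives $W_\beta(R)\le CR^\alpha/\log R$, and one fixed $\varepsilon$ gives the bound on $W_s$. Given $W_\beta(R)=o(R^\alpha)$, the second condition in (i) holds, with $s=0$, whenever $M$ has polynomial volume growth or $V\le C(1+r)^{C_0}$. If the Ricci curvature is bounded below, then $\mu(B_R)\le Ce^{NR}$, and by (ii) it suffices that $W_\beta(R)=o(R)$.
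\end{rem}

We now turn to optimality.

\begin{thm}\label{thm3}
Let $p\ge2$, $\sigma>p-1$ and $m\ge2$.
\begin{itemize}
\item[(i)] For every $\varepsilon>0$ there is a complete $m$-dimensional manifold with $\mu(B_R)\le\varepsilon R^\alpha$ for $R\ge1$, on which \eqref{eq} with $V\equiv1$ has a positive bounded stable solution of class $C^1$.
\item[(ii)] Let $F$ be smooth on $[1,\infty)$, with $0<F(\tau)\le\tau^\alpha$. There are a complete $m$-dimensional manifold, a smooth $V>0$ and a positive bounded stable solution of \eqref{eq} of class $C^1$ such that, for every $s\in[0,\beta)$ and all large $R$,
\[
W_\beta(R)\le\max_{[R/4,R]}F,\qquad
\log\Big(2+\int_{B_R}V^{-s}d\mu\Big)\le C_s\int_1^R\Big(\frac\tau{F(\tau)}\Big)^{\frac1{\alpha-1}}d\tau .
\]
\end{itemize}
\end{thm}

\begin{rem}
Let $V\equiv1$ and let $F$ be any positive function. By Theorems \ref{thm1} and \ref{thm3}(i), the bound $\mu(B_R)\le F(R)$ for large $R$ excludes nontrivial stable solutions \emph{if and only if} $\liminf_{R\to\infty}R^{-\alpha}F(R)=0$.

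Next, take $F(\tau)=\tau^{\alpha-d(\alpha-1)}$, $d\ge0$, in Theorem \ref{thm3}(ii). We see that $o$ cannot be replaced by $O$ in either part of Corollary \ref{cor}, and that it is not enough for the upper limit in \eqref{crit} to be positive. Since $F$ may decay arbitrarily fast, no upper bound on $W_\beta$ alone can replace \eqref{crit}.
\end{rem}

\begin{thm}\label{thm4}
Let $1<p<2$, $\sigma>p-1$, $m\ge3$ and $V\equiv1$.
\begin{itemize}
\item[(i)] There is a complete noncompact $m$-dimensional manifold of finite volume on which \eqref{eq} has a nontrivial stable solution of class $C^1$.
\item[(ii)] For every real $n>\alpha_0$ there is a complete $m$-dimensional manifold with $\mu(B_R)\le CR^n$ for $R\ge1$, on which \eqref{eq} has a positive bounded stable solution of class $C^1$.
\end{itemize}
\end{thm}

By \cite{MMP}, for any $p>1$ there are no positive solutions at all if $V\equiv1$ and $\mu(B_R)\le CR^{\alpha_0}$ for large $R$. So for $p<2$ stability does not raise the critical order of growth for positive solutions. Theorem \ref{thm4} leaves open the case of surfaces, and it says nothing about $M=\R^m$.

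\section{Auxiliary results}\label{sec3}

In this section $p\ge2$. Set
\[
\kappa=\frac{\sigma-p+1}p,\qquad q=\frac{\sigma+1}\kappa .
\]
We shall use the relations
\begin{equation}\label{rel}
(p-1)(\bg+1)^2=4\sigma\bg,\qquad \kappa\alpha=\sigma+\bg,\qquad\kappa(\alpha-q)=\bg-1,\qquad\kappa(q-p)=p .
\end{equation}
Since $\bg>1$, we have $p<q<\alpha$. For $G\ge0$ we write
\[
\|G\|_{\alpha,1}=\int_0^\infty\nu(\{G>\lambda\})^{1/\alpha}\,d\lambda .
\]

\begin{prop}\label{main}
Let $u$ be a stable solution of \eqref{eq}, let $0\le\eta\in\Lip_c(M)$, and put
\[
v=|u|^\kappa\eta,\qquad G=V^{-1/p}|\nabla\eta| .
\]
There is $C=C(p,\sigma)$ such that, for every $T>0$,
\begin{equation}\label{est}
\sup_{0<t\le T}t^\alpha\nu(\{v>t\})\le C\Big(\int_0^T\nu(\{G>\lambda\})^{1/\alpha}d\lambda\Big)^\alpha+CT^{\alpha-q}\int_{\{G>T\}}G^q\,d\nu .
\end{equation}
Consequently,
\begin{equation}\label{lor}
\sup_{t>0}\,t^\alpha\nu(\{v>t\})\le C\,\|G\|_{\alpha,1}^\alpha .
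\end{equation}
\end{prop}

We first enlarge the class of test functions.

\begin{lem}\label{test}
Let $u$ be a stable solution. Then $V|u|^{\sigma+1}\in L^1_{\rm loc}(M)$. Moreover, \eqref{weak} and the inequality $Q_u(\varphi)\ge0$ hold for every compactly supported $\varphi\in W^{1,p}(M)$ with $|\varphi|\le C|u|$.
\end{lem}

\begin{proof}
The gradient terms in \eqref{weak} and in $Q_u$ are continuous under $W^{1,p}$ convergence with supports in a fixed compact set. Also, $V|u|^{\sigma-1}\le V+V|u|^\sigma\in L^1_{\rm loc}$. By approximation with uniformly bounded Lipschitz functions, both relations hold for bounded, compactly supported $W^{1,p}$ functions.

Let $0\le\zeta\in\Lip_c(M)$ and test \eqref{weak} with $\zeta\max\{-n,\min\{u,n\}\}$. Monotone convergence gives
\[
\int_M|u|^{\sigma+1}\zeta\,d\nu\le\int_M\big(\zeta|\nabla u|^p+|u||\nabla u|^{p-1}|\nabla\zeta|\big)d\mu<\infty .
\]
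The last assertion follows by truncating $\varphi$ and using dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
All constants depend only on $p$ and $\sigma$. Define
\[
a=V^{-1/p}\eta^{q/p}|\nabla u|,\qquad b=V^{-1/p}\eta^{q/p-1}|u||\nabla\eta|,\qquad E=a^p+v^q .
\]
By \eqref{rel}, $v^q=|u|^{\sigma+1}\eta^q$ and $b=v^{q/p-1}G$. We have $a,b\in L^p(\nu)$ and, by Lemma \ref{test}, $E\in L^1(\nu)$. Therefore
\[
S:=\sup_{0<t\le T}t^{\alpha-q}\int_{\{v>t\}}E\,d\nu
\]
is finite. Since $E\ge v^q$, it dominates the left-hand side of \eqref{est}.

\smallskip\noindent\textbf{Step 1.} For $t>0$ let $\omega_t=\min\{v,t\}^{\alpha-q}$. We claim that
\begin{equation}\label{s1}
t^{\alpha-q}\int_{\{v>t\}}a^p\,d\nu\le C\int_M\omega_t\,(a^{p-1}b+a^{p-2}b^2)\,d\nu .
\end{equation}
Consider
\begin{align*}
\varphi&=u\,\eta^q\omega_t=\operatorname{sgn}(u)\min\big\{|u|^{\bg}\eta^\alpha,\ t^{\alpha-q}|u|\eta^q\big\},\\
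\psi&=u\,\eta^{q/2}\omega_t^{1/2}=\operatorname{sgn}(u)\min\big\{|u|^{(\bg+1)/2}\eta^{\alpha/2},\ t^{(\alpha-q)/2}|u|\eta^{q/2}\big\}.
\end{align*}
All powers of $|u|$ and $\eta$ on the right are at least $1$. So in local coordinates these functions are absolutely continuous on almost every coordinate line, and almost everywhere
\[
\nabla\varphi=\omega_t\eta^{q-1}\big(\gamma\eta\nabla u+ku\nabla\eta\big),\qquad
\nabla\psi=\tfrac12\omega_t^{1/2}\eta^{q/2-1}\big((\gamma+1)\eta\nabla u+ku\nabla\eta\big),
\]
where
\[
(\gamma,k)=(\bg,\alpha)\ \text{ on }\{v\le t\},\qquad(\gamma,k)=(1,q)\ \text{ on }\{v>t\}.
\]
As $\omega_t$ and $\eta$ are bounded, Lemma \ref{test} applies to $\varphi$ and $\psi$. From \eqref{weak} we get
\[
\int_M\omega_tv^q\,d\nu\ge\int_M\omega_t\,(\gamma a^p-\alpha a^{p-1}b)\,d\nu ,
\]
and from $Q_u(\psi)\ge0$ we get
\[
\sigma\int_M\omega_tv^q\,d\nu\le(p-1)\int_M|\nabla u|^{p-2}|\nabla\psi|^2d\mu\le\frac{p-1}4\int_M\omega_t\,a^{p-2}\big((\gamma+1)a+\alpha b\big)^2d\nu .
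\]
All these integrals are finite, and so
\[
\int_M\omega_t\Big(\sigma\gamma-\frac{p-1}4(\gamma+1)^2\Big)a^p\,d\nu\le C\int_M\omega_t\,(a^{p-1}b+a^{p-2}b^2)\,d\nu .
\]
The bracket on the left vanishes on $\{v\le t\}$ by \eqref{rel}, and equals $\sigma-p+1>0$ on $\{v>t\}$. This proves \eqref{s1}.

\smallskip\noindent\textbf{Step 2.} We now control the potential term. Let
\[
\chi=u\,\eta^q\big(1-(t/v)^{1/\kappa}\big)_+=\operatorname{sgn}(u)\big(|u|\eta^q-t^{1/\kappa}\eta^{q-1/\kappa}\big)_+ ,
\]
and note that $q-1/\kappa=\sigma/\kappa>1$. The gradient of $\chi$ vanishes a.e.\ on $\{v\le t\}$. On $\{v>t\}$,
\[
\nabla\chi=\eta^{q}\nabla u+\big(q-(q-1/\kappa)(t/v)^{1/\kappa}\big)u\,\eta^{q-1}\nabla\eta ,
\]
where the bracket lies in $[0,q]$. Testing \eqref{weak} with $\chi$ gives
\[
(1-2^{-1/\kappa})\int_{\{v>2t\}}v^q\,d\nu\le\int_{\{v>t\}}(a^p+q\,a^{p-1}b)\,d\nu .
\]
Together with \eqref{s1}, this yields
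\[
t^{\alpha-q}\int_{\{v>2t\}}E\,d\nu\le C\int_M\omega_t\,(a^{p-1}b+a^{p-2}b^2)\,d\nu .
\]
For $j=1,2$ we have $j\le p$, and hence
\[
a^{p-j}b^j=a^{p-j}v^{j(q/p-1)}G^j\le E^{1-j/q}G^j .
\]
Since $\omega_t\le\omega_T$ for $t\le T$, taking the supremum over $t\le T/2$ gives
\begin{equation}\label{s2}
S\le C\sum_{j=1}^2\int_MY_j\,G^j\,d\nu,\qquad\text{where }Y_j=\omega_T\,E^{1-j/q}.
\end{equation}

\smallskip\noindent\textbf{Step 3.} We may assume $S>0$. We claim that, for $j=1,2$, every measurable $f\ge0$ and every measurable set $K$ with $\nu(K)<\infty$,
\begin{align}
\int_MY_jf^j\,d\nu&\le CS^{1-j/q}\Big(T^{\alpha-q}\int_Mf^q\,d\nu\Big)^{j/q},\label{s3a}\\
\int_KY_j\,d\nu&\le CS^{1-j/\alpha}\,\nu(K)^{j/\alpha}.\label{s3b}
\end{align}
Let $t_i=2^{-i}T$, $D_0=\{v>T\}$, and $D_i=\{t_i<v\le t_{i-1}\}$ for $i\ge1$. The function $Y_j$ vanishes outside $\bigcup_iD_i$. For every $i\ge0$,
\[
\omega_T\le(2t_i)^{\alpha-q}\ \text{ and }\ E\ge t_i^q\ \text{ on }D_i,\qquad\int_{D_i}E\,d\nu\le S\,t_i^{q-\alpha}.
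\]
It follows that
\begin{equation}\label{shell1}
\int_{D_i}Y_j\,d\nu\le CS\,t_i^{-j},
\end{equation}
and, by H\"older's inequality, that
\begin{equation}\label{shell2}
\int_{D_i}Y_jf^j\,d\nu\le CS^{1-j/q}\Big(t_i^{\alpha-q}\int_Mf^q\,d\nu\Big)^{j/q}.
\end{equation}
Summing \eqref{shell2} over $i$ gives \eqref{s3a}.

For \eqref{s3b}, assume $\nu(K)>0$ and define $\tau$ by $\tau^\alpha\nu(K)=S$. Use \eqref{shell1} when $t_i>\tau$, and \eqref{shell2} with $f=\mathbf 1_K$ when $t_i\le\tau$. Both series are geometric, so
\[
\int_KY_j\,d\nu\le CS\tau^{-j}+CS^{1-j/q}\big(\tau^{\alpha-q}\nu(K)\big)^{j/q}=2CS\tau^{-j}.
\]
This is \eqref{s3b}.

\smallskip\noindent\textbf{Step 4.} Put
\[
N_1=\int_0^T\nu(\{G>\lambda\})^{1/\alpha}d\lambda,\qquad N_2=T^{\alpha-q}\int_{\{G>T\}}G^q\,d\nu .
\]
By monotonicity, $\lambda\,\nu(\{G>\lambda\})^{1/\alpha}\le N_1$ for $\lambda\le T$. Hence \eqref{s3b} gives
\begin{align*}
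\int_MY_j\min\{G,T\}^j\,d\nu&=\int_0^Tj\lambda^{j-1}\int_{\{G>\lambda\}}Y_j\,d\nu\,d\lambda\\
&\le CS^{1-j/\alpha}\int_0^T\lambda^{j-1}\nu(\{G>\lambda\})^{j/\alpha}d\lambda\le CS^{1-j/\alpha}N_1^j .
\end{align*}
We apply \eqref{s3a} with $f=G\mathbf 1_{\{G>T\}}$ and insert both bounds in \eqref{s2}:
\[
S\le C\sum_{j=1}^2\big(S^{1-j/\alpha}N_1^j+S^{1-j/q}N_2^{j/q}\big).
\]
Since $0<S<\infty$, this implies $S\le C(N_1^\alpha+N_2)$, and \eqref{est} follows.

Finally, $\nu(\{G>\lambda\})\le\lambda^{-\alpha}\|G\|_{\alpha,1}^\alpha$ and $q<\alpha$, so $N_2\le C\|G\|_{\alpha,1}^\alpha$. As $T$ is arbitrary, we obtain \eqref{lor}.
\end{proof}

The examples of Theorem \ref{thm3} will be shown to be stable by the following criterion. Its proof is the usual argument for Hardy's inequality.

\begin{prop}\label{stab}
A positive solution $u\in C^1(M)$ of \eqref{eq} that satisfies $\bg|\nabla u|^p\le Vu^{\sigma+1}$ is stable.
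\end{prop}

\begin{proof}
For $\psi\in\Lip_c(M)$ let
\[
P=\int_Mu^{\sigma-1}\psi^2d\nu,\quad X=\int_M\frac{|\nabla u|^p}{u^2}\psi^2d\mu,\quad Y=\int_{\{\nabla u\ne0\}}|\nabla u|^{p-4}(\nabla u,\nabla\psi)^2d\mu .
\]
By assumption $X\le P/\bg$. Testing \eqref{weak} with $\psi^2/u$ gives
\[
P\le2\sqrt{XY}-X\le\frac{\bg-1}2X+\frac2{\bg+1}Y\le\frac{\bg-1}{2\bg}P+\frac2{\bg+1}Y .
\]
Thus $Y\ge\frac{(\bg+1)^2}{4\bg}P=\frac\sigma{p-1}P$, and $Q_u(\psi)\ge(p-1)Y-\sigma P\ge0$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec4}

Let $\eta_R=\min\{1,(2-2r/R)_+\}$. By completeness, $\eta_R\in\Lip_c(M)$. Moreover $\eta_R=1$ on $B_{R/2}$, and $|\nabla\eta_R|\le\frac2R\mathbf 1_{\Omega_R}$ a.e.

\begin{proof}[Proof of Theorem \ref{thm1}]
Take $\eta=\eta_R$, where $R$ is such that $V_R>0$. Up to a null set, $\{G>\lambda\}$ is contained in $\Omega_R\cap\{V<(2/(R\lambda))^p\}$. Hence
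\[
\nu(\{G>\lambda\})\le\Big(\frac2{R\lambda}\Big)^p\mu(\Omega_R),
\]
and $\nu(\{G>\lambda\})=0$ for $\lambda\ge\Lambda:=2R^{-1}V_R^{-1/p}$. Since $p<\alpha$,
\[
\|G\|_{\alpha,1}^\alpha\le CR^{-p}\Lambda^{\alpha-p}\mu(\Omega_R)\le CR^{-\alpha}V_R^{-\beta}\mu(\Omega_R).
\]
By \eqref{lor} at the level $t^\kappa$,
\[
t^{\sigma+\bg}\,\nu\big(B_{R/2}\cap\{|u|>t\}\big)\le CR^{-\alpha}V_R^{-\beta}\mu(\Omega_R)\qquad\text{for all }t>0 .
\]
Taking the lower limit as $R\to\infty$ gives \eqref{quant}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $u$ be a stable solution. Put
\[
\ell(\tau)=\big(\tau/W_\beta(\tau)\big)^{1/(\alpha-1)},
\]
with $\ell=0$ where $W_\beta=\infty$. Every annulus has positive measure, so $\ell$ is locally bounded. Fix $R_1\ge2R_0$ and set $\Sigma=\Sigma(R)=\int_{R_1}^R\ell\,d\tau$. By \eqref{crit} there is a sequence of radii $R\to\infty$ along which
\begin{equation}\label{seq}
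\frac{\Sigma}{\log(2+Z(R))}\to\infty,\qquad\text{and in particular }\Sigma\to\infty .
\end{equation}
For these radii we use the cut-off
\[
\eta=\frac1\Sigma\int_{R_1}^R\ell(\tau)\,\eta_\tau\,d\tau .
\]
The weight $\ell$ is the one that appears in the classical volume test for $\alpha$-parabolicity; see \cite{Ho}. We have $\eta=1$ on $B_{R_1/2}$, and
\[
|\nabla\eta|\le\frac2\Sigma\int_{R_1}^R\ell(\tau)\mathbf 1_{\Omega_\tau}\frac{d\tau}\tau\le\mathbf 1_{B_R\setminus B_{R_0}} .
\]
For fixed $x\neq o$, the set $\{\tau:x\in\Omega_\tau\}$ has measure $\log2<1$ with respect to $d\tau/\tau$. H\"older's inequality and Tonelli's theorem give
\begin{equation}\label{Ja}
\int_MG^\alpha d\nu=\int_MV^{-\beta}|\nabla\eta|^\alpha d\mu\le\frac{2^\alpha}{\Sigma^\alpha}\int_{R_1}^R\ell^\alpha W_\beta\frac{d\tau}\tau=2^\alpha\Sigma^{1-\alpha}.
\end{equation}
We also have
\begin{equation}\label{Js}
\int_MG^{p(s+1)}d\nu=\int_MV^{-s}|\nabla\eta|^{p(s+1)}d\mu\le Z(R).
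\end{equation}

Let $\varepsilon>0$ and $\lambda_0=e^{-\varepsilon\Sigma}$. By \eqref{Js}, Chebyshev's inequality and the identity $\alpha-p(s+1)=p(\beta-s)>0$,
\[
\Big(\int_0^{\lambda_0}\nu(\{G>\lambda\})^{1/\alpha}d\lambda\Big)^\alpha\le CZ(R)\,e^{-p(\beta-s)\varepsilon\Sigma}.
\]
By H\"older's inequality and \eqref{Ja},
\[
\Big(\int_{\lambda_0}^1\nu(\{G>\lambda\})^{1/\alpha}d\lambda\Big)^\alpha\le(\varepsilon\Sigma)^{\alpha-1}\int_0^\infty\lambda^{\alpha-1}\nu(\{G>\lambda\})\,d\lambda\le2^\alpha\varepsilon^{\alpha-1}.
\]
Also $\int_{\{G>1\}}G^qd\nu\le2^\alpha\Sigma^{1-\alpha}$, because $q<\alpha$. Thus \eqref{est} with $T=1$ gives, for $0<t\le1$,
\[
t^\alpha\nu\big(B_{R_1/2}\cap\{|u|^\kappa>t\}\big)\le C\big(Z(R)\,e^{-p(\beta-s)\varepsilon\Sigma}+\varepsilon^{\alpha-1}+\Sigma^{1-\alpha}\big),
\]
with $C=C(p,\sigma,s)$. Let $R\to\infty$ along the sequence in \eqref{seq}, and then let $\varepsilon\to0$. The right-hand side tends to $0$. Since $t$ and $R_1$ are arbitrary and $V>0$ a.e., we conclude that $u=0$ a.e.
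\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $R_0$ large and sum the bound on $W_s$ over dyadic annuli. In case (i) this gives $\log(2+Z(R))=O(\log R)$, while $\tau\ell(\tau)\to\infty$. In case (ii) it gives $\log(2+Z(R))=O(R^d)$, while $\tau^{1-d}\ell(\tau)\to\infty$. In both cases \eqref{crit} holds.
\end{proof}

\begin{rem}\label{remHP2}
The second theorem of \cite{MPS} assumes, for all small $\varepsilon>0$ and large $R$, that
\[
W_{\beta-\varepsilon}(R)\le CR^{\alpha+C_0\varepsilon}(\log R)^be^{-\theta\varepsilon\log\frac R2\log\log\frac R2},
\]
with $\theta>0$ and $b<-1+\theta/(\sigma-p+1)$. The restriction on $b$ is not needed. Fix one such $\varepsilon$ with $\alpha-p\varepsilon\ge q$. By Chebyshev's inequality, the right-hand side of \eqref{est} with $T=1$ and $\eta=\eta_R$ is at most
\[
C\int_MG^{\alpha-p\varepsilon}d\nu\le CR^{-\alpha+p\varepsilon}W_{\beta-\varepsilon}(R).
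\]
This tends to $0$ for every $b\in\R$.
\end{rem}

\section{Proof of Theorems \ref{thm3} and \ref{thm4}}\label{sec5}

Both constructions start from the ordinary differential equation
\begin{equation}\label{ode}
-\big(A|U'|^{p-2}U'\big)'=AV|U|^{\sigma-1}U\qquad\text{in }\R,
\end{equation}
with $A$ smooth and positive. By a solution we mean a function $U\in C^1$ such that $A|U'|^{p-2}U'\in C^1$ and \eqref{ode} holds. We write $(\T^k,d\theta^2)$ for a flat torus of unit volume. As before, $\kappa=(\sigma-p+1)/p$.

For $p>1$ and small $|y|$, define $U_0(y)\le1$ by
\[
\int_{U_0(y)}^1\Big(\frac{p\,(1-t^{\sigma+1})}{(p-1)(\sigma+1)}\Big)^{-1/p}dt=|y| .
\]
Near $0$ the function $U_0$ solves \eqref{ode} with $A=V=1$. It is even, $U_0(0)=1$, $U_0'(0)=0$, and for small $y>0$ it is smooth with $U_0'<0$.

\begin{lem}\label{line}
Let $p>1$, $\sigma>p-1$ and $\gamma>0$. Let $\rho$ be an even function, equal to $U_0^{-\kappa}$ near $0$, and smooth with $\rho'>0$ on $(0,\infty)$. Let $V$ be even, smooth, positive, and equal to $1$ near $0$. Assume that
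\begin{equation}\label{rhoV}
\gamma(\rho'/\kappa)^p\le V\ \text{ on }(0,\infty),\qquad\text{with equality on }[2,\infty).
\end{equation}
Then $U=\rho^{-1/\kappa}\in(0,1]$ satisfies $\gamma|U'|^p\le VU^{\sigma+1}$ and solves \eqref{ode} for a smooth even $A>0$. Moreover, for some $c>0$,
\begin{equation}\label{A}
A=c\,\rho^{(\gamma+p-1)/\kappa}(\rho'/\rho)^{1-p}\qquad\text{on }[2,\infty).
\end{equation}
One can take $V\equiv1$, and then $A\le C(1+|y|)^{(\sigma+\gamma)/\kappa-1}$.
\end{lem}

\begin{proof}
Since $|U'|^p=(\rho'/\kappa)^pU^{\sigma+1}$, the inequality for $U$ is \eqref{rhoV}. On $(0,\infty)$, equation \eqref{ode} is the linear equation
\[
\Phi'=VU^\sigma|U'|^{1-p}\,\Phi\qquad\text{for }\Phi=A|U'|^{p-1},
\]
and its coefficient is smooth. We take the solution for which $A=1$ near $0$, and extend $A$ evenly. On $[2,\infty)$ we have $\Phi'/\Phi=-\gamma U'/U$. So $\Phi$ is a multiple of $U^{-\gamma}$ there, which gives \eqref{A}.

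Since $(U_0^{-\kappa})'\to0$ as $y\to0$, we can choose $\rho$ with $\rho'\le\kappa\gamma^{-1/p}$, with equality on $[2,\infty)$. Then \eqref{rhoV} holds with $V\equiv1$. In this case $\rho$ is affine on $[2,\infty)$, and by \eqref{A} the function $A$ is a multiple of $\rho^{(\sigma+\gamma)/\kappa-1}$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Lemma \ref{line} with $\gamma=\bg$. For $\delta>0$, give $M=\R\times\T^{m-1}$ the complete metric
\[
dy^2+\big(\delta A(y)\big)^{2/(m-1)}d\theta^2,
\]
so that $d\mu=\delta A\,dy\,d\theta$. Then $u=U(y)$ solves \eqref{eq} with potential $V(y)$, and it is stable by Proposition \ref{stab}. Choose $o\in\{y=0\}$. Then $|y|\le r\le|y|+D$, where $D$ is the diameter of the torus $\{y=0\}$.

(i) Take $V\equiv1$. Then $A\le C(1+|y|)^{\alpha-1}$, so $\mu(B_R)\le C\delta R^\alpha$ for $R\ge1$. It remains to choose $\delta$ small.

(ii) Let $\ell(y)=(y/F(y))^{1/(\alpha-1)}$, so that $\ell\ge1/y$. Choose $\rho$ with $\rho'/\rho=\ell$ on $[1,\infty)$, and then choose $V$ satisfying \eqref{rhoV}. Since $(\bg+p-1)/\kappa=p\beta$, on $[2,\infty)$ we have
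\[
V^{-s}A=c_s\,\rho^{p(\beta-s)}\ell^{1-p(s+1)}\qquad(0\le s\le\beta).
\]
For $s=\beta$ this reads $V^{-\beta}A=c_\beta F(y)/y$. For large $R$ we have $\Omega_R\subset\{R/4\le|y|\le R\}$, and hence
\[
W_\beta(R)\le2\delta c_\beta(\log4)\max_{[R/4,R]}F .
\]
This is the first inequality if $\delta$ is small. For $s<\beta$ and $y\geq2$ we have $\ell^{1-p(s+1)}\le y^{\alpha-1}$ and $\rho(y)=\rho(1)\exp\int_1^y\ell$. Since also $R\le\exp\int_1^R\ell$, we obtain
\[
\int_{B_R}V^{-s}d\mu\le C\exp\Big(C\int_1^R\ell\,dy\Big),
\]
which gives the second inequality.
\end{proof}

For $p<2$ the coefficient $|\nabla u|^{p-2}$ in $Q_u$ is large where $|\nabla u|$ is small. We use this to make any nondegenerate solution of \eqref{ode} stable. We add a variable $x$ and insert thin layers, of small volume, across which $u$ varies very slowly. These layers make it costly to cut off a test function in the $x$ direction.

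\begin{prop}\label{lift}
Let $1<p<2$, $\sigma>p-1$, $m\ge3$ and $V\equiv1$. Let $U$ solve \eqref{ode}, with $(U,U')\ne(0,0)$ everywhere. There is a smooth complete metric on $M=\R^2\times\T^{m-2}$ for which $u(x,y,\theta)=U(y)$ is a stable solution of \eqref{eq} and
\begin{equation}\label{vol}
\mu(B_R)\le C\Big(1+\int_{-R}^RA\,dy\Big)\qquad\text{for all }R>0 .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: the metric.} The zeros of $U$ are simple, so $|U|^{\sigma-1}\in L^1_{\rm loc}(\R)$. By \eqref{ode} the zeros of $U'$ are isolated, and $U$ is smooth where $UU'\ne0$. Since $p<2$, the function $A|U'|^{p-2}$ has a positive lower bound on each compact set. We can therefore divide $\R$ into a locally finite family of compact intervals $J_i$, with disjoint interiors, such that
\begin{equation}\label{short}
8e^2P_i|J_i|\le(p-1)k_i,\quad\text{where }P_i=\sigma\int_{J_i}A|U|^{\sigma-1}dy,\quad k_i=\inf_{J_i}A|U'|^{p-2}.
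\end{equation}
In the interior of $J_i$ choose an interval $[y_i,y_i+3d_i]$, with $0<d_i\le1$, on which $UU'\ne0$. Fix $\zeta\in C_c^\infty((0,3))$ with $0\le\zeta\le1$ and $\zeta=1$ on $[1,2]$. Let $N=2p/(2-p)$. For parameters $\delta_i>0$ and $\varepsilon_i\in(0,d_i]$, set $w_i(x)=\varepsilon_i(\cosh x)^{-N}$ and
\[
H(x,y)=\sum_i\frac{\delta_i}{w_i(x)}\,\zeta\Big(\frac{y-y_i}{w_i(x)}\Big),\qquad
h(x,y)=\int_0^yH(x,\tau)\,\frac{|U|^{\sigma-1}U}{|U'|^{p-2}U'}(\tau)\,d\tau .
\]
Both functions are smooth on $\R^2$, and $\int_{J_i}H\,dy\le3\delta_i$. We fix the $\delta_i$ so small that, for all $x$ and all choices of the $\varepsilon_i$,
\begin{equation}\label{small}
|h|\le1,\qquad\int_\R AH\,dy\le1,\qquad\sigma\int_{J_i}AH|U|^{\sigma-1}dy\le P_i .
\end{equation}
The $\varepsilon_i$ will be chosen in Step 3. The metric is
\[
dx^2+(1+H)^{2/p}dy^2+\Big(\frac{e^{-h}A\,(1+H)^{1-1/p}}{\cosh x}\Big)^{2/(m-2)}d\theta^2,
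\]
and its measure is
\[
d\mu=\frac{e^{-h}A\,(1+H)}{\cosh x}\,dx\,dy\,d\theta .
\]
The projection onto the Euclidean plane is proper and $1$-Lipschitz, so the metric is complete. With $o\in\{y=0\}$ we have $B_R\subset\{|y|<R\}$, and \eqref{vol} follows from \eqref{small}.

We have $|\nabla u|=(1+H)^{-1/p}|U'|$ and $|\nabla u|^{p-2}\nabla u=(1+H)^{-1}|U'|^{p-2}U'\,\partial_y$. Therefore
\[
\Delta_pu=\frac{\partial_y\big(e^{-h}A|U'|^{p-2}U'\big)}{e^{-h}A\,(1+H)}=-\frac{|U|^{\sigma-1}U+h_y|U'|^{p-2}U'}{1+H}=-|u|^{\sigma-1}u .
\]

\smallskip\noindent\textbf{Step 2: reduction to a strip.} Discarding the derivatives in $\theta$, we bound $Q_u(\psi)$ from below by
\[
\iiint\frac{e^{-h}A}{\cosh x}\Big[|U'|^{p-2}\big((1+H)^{2/p}\psi_x^2+(p-1)\psi_y^2\big)-\sigma(1+H)|U|^{\sigma-1}\psi^2\Big]dx\,dy\,d\theta .
\]
Fix $\theta$ and $i$, and put
\[
\mathcal D=\int_\R\int_{J_i}\frac{(1+H)^{2/p}\psi_x^2+\psi_y^2}{\cosh x}\,dy\,dx,\qquad
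\mathcal M=\int_\R\frac{\max_{y\in J_i}\psi^2}{\cosh x}\,dx .
\]
By \eqref{small}, the strip $\R\times J_i$ contributes at least $e^{-1}(p-1)k_i\mathcal D-2eP_i\mathcal M$. In view of \eqref{short}, it suffices to choose $\varepsilon_i$ so that
\begin{equation}\label{goal}
\mathcal M\le4|J_i|\,\mathcal D\qquad\text{for all }\psi\in\Lip_c(\R^2).
\end{equation}

\smallskip\noindent\textbf{Step 3: proof of \eqref{goal}.} Write $w=w_i$ and
\[
\bar\psi(x)=\int_1^2\psi\big(x,y_i+\tau w(x)\big)\,d\tau .
\]
This is a compactly supported Lipschitz function. Since $\max_{J_i}\psi^2\le2\bar\psi^2+2|J_i|\int_{J_i}\psi_y^2\,dy$, we have
\begin{equation}\label{MM}
\mathcal M\le2|J_i|\,\mathcal D+2\int_\R\frac{\bar\psi^2}{\cosh x}\,dx .
\end{equation}
On $[y_i+w,y_i+2w]$ we have $H=\delta_i/w$. Moreover $|w'|\le Nw$, and $w\le w^{2/p-1}$ because $w\le1$. Hence, for a.e.\ $x$,
\begin{align*}
|\bar\psi'|^2&\le\frac2w\int_{y_i+w}^{y_i+2w}\big(\psi_x^2+4N^2w^2\psi_y^2\big)dy\\
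&\le C_i\,w^{2/p-1}\int_{J_i}\big((1+H)^{2/p}\psi_x^2+\psi_y^2\big)dy ,
\end{align*}
where $C_i$ depends only on $p$ and $\delta_i$. By the choice of $N$, $w^{2/p-1}=\varepsilon_i^{2/p-1}(\cosh x)^{-2}$. Using $\int_\R dx/\cosh x=\pi$ and the Cauchy--Schwarz inequality, we get
\[
\int_\R\frac{\bar\psi^2}{\cosh x}\,dx\le\pi\Big(\int_\R|\bar\psi'|\,dx\Big)^2\le\pi^2\int_\R|\bar\psi'|^2\cosh x\,dx\le\pi^2C_i\,\varepsilon_i^{2/p-1}\,\mathcal D .
\]
Since $p<2$, we can choose $\varepsilon_i$ so small that $\pi^2C_i\varepsilon_i^{2/p-1}\le|J_i|$. Then \eqref{MM} gives \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
(i) Let $A=e^{-y^2}$. Peano's theorem, applied to the first-order system for $(U,A|U'|^{p-2}U')$, gives a local solution of \eqref{ode} with $U(0)=1$ and $U'(0)=0$. The energy
\[
\mathcal E=\frac{p-1}p|U'|^p+\frac{|U|^{\sigma+1}}{\sigma+1}
\]
satisfies $\mathcal E'=2y|U'|^p$, so $|\mathcal E'|\le C|y|\,\mathcal E$. Thus $\mathcal E$ stays finite and positive on bounded intervals. Hence $U$ extends to $\R$, with $(U,U')\ne(0,0)$ everywhere. Proposition \ref{lift} applies, and $\mu(M)<\infty$ by \eqref{vol}.

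(ii) Since $n>\alpha_0=\sigma/\kappa$, the number $\gamma=n\kappa-\sigma$ is positive. Lemma \ref{line} with $V\equiv1$ gives a solution $0<U\le1$ of \eqref{ode} with $A\le C(1+|y|)^{n-1}$. The conclusion follows from Proposition \ref{lift}.
\end{proof}

\end{document}
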